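\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{ass}[subsection]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[subsection]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\Hyp}{\mathrm{Hyp}}
\newcommand{\Dinf}{\D^\dagger_{\hat{\PP},\Q}(\infty)}
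\newcommand{\INT}{\int_{\Delta_\infty\cap\mathfrak C}\prod_{\alpha\in\Phi^+}
\frac{(\lambda,\alpha)^2}{(\rho,\alpha)^2}\,\dd\lambda}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tr}{Tr}

\title[Hypergeometric $\D^\dagger(\infty)$-modules on reductive groups]
{$p$-adic hypergeometric $\D^\dagger(\infty)$-modules on reductive groups:
a short proof of coherence and the rank bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Liu proved that the $p$-adic hypergeometric module of a reductive group
is an overconvergent isocrystal on the nondegenerate locus, and bounded its
rank by an integral over the Newton polytope. We give a short proof. The module
is obtained from an algebraic twisted de Rham module by extension of scalars.
The coefficients of one exponential series show that the algebraic connection
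is convergent, and its rank is bounded by the number of zeros of a $1$-form on
the group.

\noindent\textbf{Key words:} arithmetic $\D$-module, reductive group,
twisted de Rham cohomology, Fourier transformation.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a finite field of characteristic $p$ with a nontrivial additive
character $\psi$. Representations $\rho_1,\dots,\rho_N$ of a reductive group
$G$ over $k$ give a family of exponential sums
\[\sum_{g\in G(k)}\psi\Big(\sum_{j=1}^N\Tr(A_j\rho_j(g))\Big),\]
indexed by tuples of matrices $A=(A_1,\dots,A_N)$. The family is governed by an
arithmetic $\D$-module on the space of all $A$. To estimate the sums, one needs
to know where this module is an isocrystal and how large its rank is.

For a torus, the sums are treated $p$-adically in \cite{AS,FLWZ,LZ}. For a
reductive group, the differential equations go back to Kapranov \cite{Kap}, and
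Fu and Li \cite{FL} treat the algebraic $\D$-module and the $\ell$-adic sheaf.
The $p$-adic question is answered by the main theorem of Li and Liu
\cite[Theorem 0.11]{LL}. The later paper \cite{FLL} follows the same plan and
has no exceptional primes. Here we give a simpler proof of the theorem of Li
and Liu. No result of \cite{FL,LL,FLL} is used.

\subsection{Setting}\label{setting}
Let $K$ be a finite extension of $\Q_p$ containing an element $\pi$ with
$\pi^{p-1}=-p$. Write $R$ for its ring of integers, $\pp$ for the maximal ideal
and $k$ for the residue field. A hat denotes $p$-adic completion, and a field
in a subscript denotes base change. Let $G$ be a split reductive group over $R$
of relative dimension $d$, with split maximal torus $T$. Let
$\rho_j:G\to\mathrm{GL}(V_j)$ $(j=1,\dots,N)$ be representations on finite free
$R$-modules. Put
\[\V=\prod_{j=1}^N\mathrm{End}(V_j),\qquad \iota=(\rho_1,\dots,\rho_N):G\to\V.\]
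Let $n$ be the rank of $\V$, and let $\PP=\V\cup\infty$ be its projective
closure. The group $H=G\times G$ acts on $G$, and through the $\rho_j$ on $\V$,
by $(g,h)B=gBh^{-1}$.

\begin{ass}\label{ass}
The morphism $\iota_K$ is quasi-finite. We are given a smooth projective
$R$-scheme $X$ containing $G$ as the complement of a relative strict normal
crossing divisor $D$, and a morphism $u:X\to\PP$ extending $\iota$.
\end{ass}

In \cite{LL} the data are defined over a Dedekind domain. One completes at a
maximal ideal and adjoins $\pi$ to reach our setting. By resolution of
singularities and spreading out, a pair $(X,u)$ exists at almost all maximal
ideals. We check in Appendix \ref{app} that the pair $(\tilde Y,\iota p)$ chosen
in \cite{LL} is one of them.

Let $\OO_{G_k}$ be the $\D^\dagger_{\hat X,\Q}$-module
$\OO_{\hat X,\Q}({}^\dagger D_k)$. We have $u^{-1}(\infty)\subset D$, and direct
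images commute with localization \cite[2.2.18]{C1}. So $u_+\OO_{G_k}$ is
unchanged by the exact functor $\Dinf\otimes_{\D^\dagger_{\hat\PP,\Q}}-$. In
this way it is a complex of $\Dinf$-modules.

\subsection{Fourier transformation}
Let $x_1,\dots,x_n$ be the matrix entries on $\V$. Let $a_1,\dots,a_n$ be the
dual coordinates on a second copy of $\V$, so that the trace pairing is
\[f=\sum_{i=1}^n a_ix_i,\qquad f_A(B):=f(A,B)=\sum_{j=1}^N\Tr(A_jB_j).\]
The Weyl algebra $W=\Gamma(\V_K,\D_{\V_K})$ is a subring of
$W^\dagger=\Gamma(\hat\PP,\Dinf)$. The substitution
$x_i\mapsto-\partial_{a_i}/\pi$, $\partial_{x_i}\mapsto\pi a_i$ identifies the
rings $W$ of the two copies of $\V$, and also the rings $W^\dagger$. Denote by
$F_\pi$ the resulting transport of modules. Let $\FF_\pi$ be the geometric
Fourier transformation, shifted as in \cite{LL} so that it sends modules to
modules.

\begin{thm}[Huyghe {\cite[5.3.3]{H1}, \cite[5.3.1]{H2}}]\label{huyghe}
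Taking global sections is an equivalence from coherent $\Dinf$-modules to
coherent $W^\dagger$-modules. Under this equivalence $\FF_\pi$ corresponds to
$F_\pi$.
\end{thm}

\subsection{Nondegeneracy}
Let $\Lambda$ be the character lattice of $T$. Let
$\Delta_\infty\subset\Lambda_{\mathbb R}$ be the convex hull of $0$ and the
weights of all the $V_j$. For a face $\tau$ of $\Delta_\infty$, let
$e(\tau)\in\V(R)$ be the projector onto the weight spaces with weights in
$\tau$, along the other weight spaces. A point $A\in\V(\bar k)$ is
\emph{nondegenerate} if, for each face $\tau$ with $0\notin\tau$, the function
\[f_{\tau,A}(g,h)=f_A(g\,e(\tau)\,h)\]
has no critical point on $G_{\bar k}\times G_{\bar k}$. Let $\V_k^\gen$ be the
largest open subset of $\V_k$ whose $\bar k$-points are all nondegenerate.

Our aim is to prove the following theorem.

\begin{thm}\label{main}
Under Assumption \ref{ass}, $\FF_\pi(u_+\OO_{G_k})$ is a coherent
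$\Dinf$-module, and its restriction to $\V_k^\gen$ is coherent over
$\OO_{\hat\V,\Q}$. For each divisor $Z$ of $\PP_k$ containing
$\PP_k-\V_k^\gen$, it defines an isocrystal on $\PP_k-Z$, overconvergent along
$Z$, of rank at most
\[d!\INT.\]
Here $\Phi^+$ is a system of positive roots, $\rho$ is its half sum and
$\mathfrak C$ is its dominant chamber. The pairing is an invariant one, and
$\dd\lambda$ gives $\Lambda$ covolume $1$.
\end{thm}

This contains \cite[Theorem 0.11]{LL}: given a divisor of $\V_k$ as in that
statement, take for $Z$ the union of its closure with $\infty$.

The proofs in \cite{LL,FLL} realize the module, up to duality, as a direct
summand of a modified hypergeometric module, and then study integral models of
the latter. In \cite{LL} this needs invariant differential operators and
characteristic varieties of every level. It also needs vanishing and
Cohen--Macaulay theorems for group embeddings in both characteristics. We need
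none of these. We work with the ring $K[G]$, in three steps.
\begin{enumerate}
\item The module $\FF_\pi(u_+\OO_{G_k})$ is the scalar extension of the
algebraic de Rham cohomology of $G_K$ twisted by $e^{-\pi f}$.
\item Let $q$ be a power of $p$, and translate $e^{-\pi f}$ along a formal
curve in $H$. The $q$-th Taylor coefficient shows that the degree of a
cohomology class can be lowered by $q$ at the cost of one factor $\pi^{-1}$.
The case $q=1$ gives finiteness, and large $q$ gives convergence.
\item By semicontinuity, the rank is at most the number of zeros of
$\dd f_A+\dd\delta/\delta$ on $G_{\bar K}$, where $\delta=\prod_j\det\rho_j$.
Weyl's dimension formula bounds this number.
\end{enumerate}

Several ideas are borrowed. The comparison in (1) is of a known kind; see
Huyghe and Schmidt \cite[\S3]{HS}. Lowering degrees by twisted derivations is
the method of Dwork and of Adolphson and Sperber \cite{AS}. That invariant
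operators of order $p^m$ control level $m$ is the idea of \cite[\S\S3--4]{LL},
and our series is an elementary way to use it. The degeneration of twisted
cohomology to a critical locus appears in \cite{Sab,MT}. The integral arises as
in the degree formula of Kazarnovskii and Brion \cite{Kaz,Br}.

The paper has five sections. In Section \ref{char0} we compute the algebraic
module, and in Section \ref{arith} we compare it with the arithmetic one. In
Section \ref{boundary} we turn nondegeneracy into a statement about
polynomials. Section \ref{conv} contains the $p$-adic estimate. In Section
\ref{rank} we bound the rank and prove Theorem \ref{main}.

\section{Calculations in characteristic $0$}\label{char0}

\subsection{}\label{defhyp}
We regard the $x_i$ also as functions on $G$, through $\iota$. The Lie algebra
$\hh$ of $H$ acts by derivations on $R[\V]$ and on $R[G]$. We let it act
trivially on the variables $a_i$. For $\xi\in\hh$ put
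$\nabla_\xi=\xi-\pi\,\xi(f)$, and define
\[\Hyp=(K[a]\otimes_KK[G])\Big/\sum_{\xi\in\hh}\nabla_\xi(K[a]\otimes_KK[G]).\]
The operators $\partial/\partial a_i-\pi x_i$ commute with the $\nabla_\xi$. We
make $\Hyp$ a $W$-module by letting $\partial_{a_i}$ act through them.

\begin{prop}\label{algebraic}
The direct image $\iota_{K+}\OO_{G_K}$ is concentrated in degree $0$. Its global
sections form a finitely generated $W$-module $\NN$, and $F_\pi(\NN)\cong\Hyp$.
\end{prop}

\begin{proof}
Finite generation holds because direct images preserve holonomicity
\cite[3.2.3]{HTT}. Factor $\iota_K$ through its graph. The direct image of
$\OO_{G_K}$ on $G_K\times\V_K$ is
$K[G][\partial_{x_1},\dots,\partial_{x_n}]\mathbf e$, where
$x_i\mathbf e=\iota^*(x_i)\mathbf e$ and
$\xi\mathbf e=-\sum_i\xi(\iota^*x_i)\partial_{x_i}\mathbf e$ for a vector field
$\xi$ on $G_K$. Take the de Rham complex along $G_K$ and apply $F_\pi$. We get
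\[\big(K[a]\otimes_K\Omega^\bullet(G_K),\ \dd_G-\pi\,\dd_Gf\wedge\big)[d],\]
on which $\partial_{a_i}$ acts as $\partial/\partial a_i-\pi x_i$.

Filter this complex by the degree in $a$. The leading part of the differential
is the Koszul differential of $\xi_1(f),\dots,\xi_d(f)$, up to the factor
$-\pi$, where $\xi_1,\dots,\xi_d$ is a frame of invariant vector fields. The
homomorphism $G_K\to\prod_j\mathrm{GL}(V_{j,K})$ has finite kernel, so its
differential is injective. Thus the $\xi_i(f)$ are linear forms in $a$ which are
independent at every point of $G_K$. Hence the Koszul complex, and with it our
complex, is exact outside the top degree.

Since $G_K$ is reductive, it has a bi-invariant volume form $\omega$. The
contractions $i_\xi\omega$ $(\xi\in\hh)$ generate $\Omega^{d-1}(G_K)$, and
$(\dd_G-\pi\,\dd_Gf\wedge)(b\,i_\xi\omega)=\nabla_\xi(b)\,\omega$. So the top
cohomology is $\Hyp$.
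\end{proof}

\section{Passage to arithmetic $\D$-modules}\label{arith}

\subsection{}\label{dagger}
Let $D^{(l)}$ be the ring of differential operators of level $l$ on a smooth
affine scheme or formal scheme over $R$. We use the following facts
\cite[2.2.5, 3.2.3]{B2}. The ring $D^{(l)}$ is noetherian, its completion
$\hat D^{(l)}$ is flat over it, and $\hat D^{(l)}\otimes_{D^{(l)}}L=\hat L$ for
each finitely generated module $L$. The ring $D^{(l)}_\Q$ does not depend on
$l$, and $D^\dagger_\Q=\varinjlim_l\hat D^{(l)}_\Q$.

For a quasi-coherent sheaf $\MM$ on $X_K$, let $\overline\MM$ be its direct image
on $X$, restricted as a sheaf to the space $X_k$. For a $\D_{X_K}$-module put
\[\MM^\dagger=\D^\dagger_{\hat X,\Q}\otimes_{\overline{\D_{X_K}}}\overline\MM.\]
By the facts above this functor is exact. We use the same notation on $\PP$.
For the next lemma compare \cite[\S3]{HS}.

\begin{lem}\label{compare}
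{\rm(i)} $\OO_{X_K}(*D_K)^\dagger\cong\OO_{G_k}$.

{\rm(ii)} $(u_{K+}\MM)^\dagger\cong u_+(\MM^\dagger)$ for each coherent
$\D_{X_K}$-module $\MM$.
\end{lem}

\begin{proof}
(i) Take local coordinates $t_1,\dots,t_d$ in which $D$ is $t_1\cdots t_s=0$.
Then $\OO_{X_K}(*D_K)$ is generated by $1/(t_1\cdots t_s)$, with the relations
$\partial_it_i$ $(i\le s)$ and $\partial_i$ $(i>s)$. By \cite[4.3.2]{B1},
$\OO_{\hat X,\Q}({}^\dagger D_k)$ has the same presentation over
$\D^\dagger_{\hat X,\Q}$. So the natural map is an isomorphism.

(ii) We use right modules. The algebraic transfer module maps to the arithmetic
one, $\varinjlim_l(u^*\D_\PP^{(l)})^\wedge_\Q$. This gives a natural morphism
$(u_{K+}\MM)^\dagger\to u_+(\MM^\dagger)$. Both sides turn short exact sequences
into triangles and have no cohomology in degrees $>d$. As $X$ is projective,
each coherent $\MM$ is a quotient of a module $\mathcal L_K\otimes\D_{X_K}$,
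with $\mathcal L$ a vector bundle on $X$. By dimension shifting it suffices to
treat these modules.

Let $\PP_0\subset\PP$ be an affine open subset, and let
$D^{(l)}=\Gamma(\PP_0,\D_\PP^{(l)})$. Let $\check C$ be the alternating \v Cech
complex of $\mathcal L$ for a finite affine cover of $u^{-1}(\PP_0)$, and put
$\check C^{(l)}=\check C\otimes_{\OO(\PP_0)}D^{(l)}$. This is a bounded complex
without $p$-torsion. Its cohomology is finitely generated over $D^{(l)}$,
because $u$ is proper and $D^{(l)}$ is flat over $\OO(\PP_0)$. Choose a
quasi-isomorphism to $\check C^{(l)}$ from a bounded above complex of finite
free $D^{(l)}$-modules. Its cone is acyclic and has no $p$-torsion, so it stays
acyclic after $p$-adic completion. Hence
\[\check C^{(l)}\otimes_{D^{(l)}}\hat D^{(l)}\longrightarrow(\check C^{(l)})^\wedge\]
is a quasi-isomorphism. The target computes the cohomology of
$\mathcal L\otimes(u^*\D^{(l)}_\PP)^\wedge$ on $u^{-1}(\PP_0)_k$. Invert $p$, and
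pass to the limit over $l$ and over the $\PP_0$ containing a given point of
$\PP_k$. The result is the stalk of our morphism at that point.
\end{proof}

\begin{prop}\label{extension}
We have $\FF_\pi(u_+\OO_{G_k})\cong\Dinf\otimes_W\Hyp$. In particular, this is a
coherent module placed in degree $0$.
\end{prop}

\begin{proof}
The complex $u_{K+}\OO_{X_K}(*D_K)$ is the direct image of $\OO_{G_K}$ under
$G_K\to\V_K\subset\PP_K$. By Proposition \ref{algebraic} it is the module
$\D_{\PP_K}(*\infty)\otimes_W\NN$. A local equation of $\infty$ is invertible in
$\Dinf$, so Lemma \ref{compare} gives $u_+\OO_{G_k}\cong\Dinf\otimes_W\NN$. By
Theorem \ref{huyghe}, the Fourier transform of this module corresponds to
$F_\pi(W^\dagger\otimes_W\NN)=W^\dagger\otimes_W\Hyp$.
\end{proof}

\section{The boundary of $\iota(G)$}\label{boundary}

\subsection{}
Let $P_m\subset R[G]$ be the $R$-module of polynomials of degree $\le m$ in the
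functions $x_i$, and let $P=\bigcup_mP_m$. Each $P_m$ is $H$-stable. The closure
of $\iota(G)$ in $\PP$ is the integral scheme $Y=\Proj\bigoplus_mP_m$, and
$Y\cap\V=\Spec P$. We write points of $\PP$ as $[B:x_0]$, so that $x_0$
corresponds to $1\in P_1$.

Recall the Cartan decomposition (\cite[\S4.4]{BT}; see also
\cite[Theorem 1.1]{AHH}). Let $O$ be a complete discrete valuation ring over
$R$, with uniformizer $t$ and algebraically closed residue field. Then each
element of $G(O[1/t])$ has the form $g\mu(t)h$, with $g,h\in G(O)$ and $\mu$ a
cocharacter of $T$. As in the Hilbert--Mumford criterion, this gives the
familiar description of the orbits in $Y$, in both fibers at once.

\begin{lem}\label{orbits}
Let $\Omega$ be a field over $R$, and let $y\in Y(\Omega)$. After enlarging
$\Omega$, we have $y=[g\,e(\tau)\,h:\epsilon]$ for some $g,h\in G(\Omega)$. Here
$\tau$ is the face of $\Delta_\infty$ on which some cocharacter $\mu$ is
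minimal, $\epsilon=1$ if $0\in\tau$, and $\epsilon=0$ otherwise.
\end{lem}

\begin{proof}
The local ring of $Y$ at $y$ is dominated by a discrete valuation ring $O$ whose
fraction field contains $K(G)$. This is \cite[Tag 00PH]{St}, except at the
generic point, where we take $K(G)[[t]]$. Enlarge $O$ so that it is complete,
with algebraically closed residue field extending $\Omega$. The generic point of
$G$ gives $\gamma\in G(O[1/t])$ such that $[\iota(\gamma):1]$ specializes to
$y$. Write $\gamma=g\mu(t)h$, and let $c\le0$ be the minimum of $\mu$ on
$\Delta_\infty$. On the weight space of $\lambda$, the operator $t^{-c}\mu(t)$ is
the scalar $t^{\langle\lambda,\mu\rangle-c}$. Thus $(t^{-c}\iota(\gamma),t^{-c})$
has coordinates in $O$, and it reduces to the nonzero vector
$(\bar g\,e(\tau)\,\bar h,\epsilon)$.
\end{proof}

From now on, fix a nonempty affine open subset $U\subset\V_k^\gen$, and put
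$S=\Gamma(U,\OO_{\hat\V})$. This is a $p$-adically complete noetherian domain,
flat over $R$. Fix a basis $\xi_1,\dots,\xi_{2d}$ of $\hh$ whose first $d$
elements form a basis of the first factor.

\begin{prop}\label{null}
For each $q\ge1$ there is an integer $m_q\ge q$ such that, for all $m>m_q$,
\[S\otimes_RP_m=S\otimes_RP_{m-1}+\sum_{i=1}^{2d}\xi_i(f)^q\,(S\otimes_RP_{m-q}).\]
\end{prop}

\begin{proof}
Let $Q$ be the quotient of the graded ring $\bigoplus_mS\otimes_RP_m$ by $x_0$
and the elements $\xi_i(f)^q$ of degree $q$. We must show that $Q_m=0$ for
large $m$. By Nakayama's lemma it suffices to show that $\Proj(Q/\pp Q)$ is
empty.

A $\bar k$-point of this scheme consists of $A\in U(\bar k)$ and
$[B:0]\in Y(\bar k)$ with $\xi_i(f_A)(B)=0$ for all $i$. By Lemma \ref{orbits},
after extending the field and rescaling $B$, we have $B=g\,e(\tau)\,h$ with
$0\notin\tau$. The equations then say that $(g,h)$ is a critical point of
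$f_{\tau,A}$. So the critical scheme of $f_{\tau,A}$ is nonempty, which
contradicts the nondegeneracy of $A$.
\end{proof}

\section{Convergence of the connection}\label{conv}

\subsection{}
Consider the $S_K$-module with integrable connection
\[E=S_K\otimes_{K[a]}\Hyp
=(S_K\otimes_KK[G])\Big/\sum_{\xi\in\hh}\nabla_\xi(S_K\otimes_KK[G]).\]
Let $C\subset R[G]$ be a finitely generated $H$-stable $R$-submodule. Put
$F_m=S\otimes_RP_mC$, and let $\bar F_m$ be its image in $E$. Each $\bar F_m$ is
a finite $S$-module. Let $E_C\subset E$ be the $K$-span of $\bigcup_m\bar F_m$.
The next estimate is the heart of the proof.

\begin{prop}\label{estimate}
Let $q\ge1$ be a power of $p$. Then
$\bar F_m\subset\pi^{-\lfloor m/q\rfloor}\bar F_{m_q}$ for all $m\ge0$.
\end{prop}

\begin{proof}
Let $\xi\in\hh$. Since $H$ is smooth, there is $\gamma\in H(R[[t]])$ with
$\gamma\equiv1+t\xi\bmod t^2$. For $m\ge q$ and $b\in F_{m-q}$, consider
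\[\Theta=\gamma(b)\exp\big(-\pi(\gamma(f)-f)\big)\in(S_K\otimes_KK[G])[[t]].\]
Formally, $\Theta=e^{\pi f}\gamma(be^{-\pi f})$. Put
$\eta=(\dd\gamma/\dd t)\gamma^{-1}\in\hh[[t]]$. The chain rule gives
\[\frac{\dd\Theta}{\dd t}=\eta(\Theta)-\pi\,\eta(f)\,\Theta=\nabla_\eta\Theta.\]
As $q$ is invertible in $K$, the coefficient of $t^q$ in $\Theta$ vanishes in
$E$.

We compute this coefficient. We have $\gamma(b)\in F_{m-q}[[t]]$, and
$\gamma(f)-f=t\,\xi(f)+\cdots$ has coefficients in $S\otimes_RP_1$. Expanding
the exponential, we find that the coefficient is
\[\sum_{j=0}^q\frac{(-\pi)^j}{j!}\,b_j,\qquad\text{with } b_j\in F_{m-q+j}
\text{ and } b_q=\xi(f)^q\,b.\]
The $\pi$-adic valuation of $\pi^j/j!$ is the sum of the digits of $j$ in base
$p$. It is at least $1$ for $j\ge1$, and it is exactly $1$ for $j=q$. Dividing
by $(-\pi)^q/q!$, we see that the class of $\xi(f)^qb$ lies in
$\bar F_{m-1}+\pi^{-1}\bar F_{m-q}$. By Proposition \ref{null},
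\[\bar F_m\subset\bar F_{m-1}+\pi^{-1}\bar F_{m-q}\qquad(m>m_q).\]
The assertion is clear for $m\le m_q$, and it follows for all $m$ by induction.
\end{proof}

Let $D_U^{(l)}$, $D_{U,\Q}$ and $D^\dagger_{U,\Q}$ be the rings of \ref{dagger}
for $\operatorname{Spf}S$.

\begin{cor}\label{convergent}
The module $E_C$ is stable under the connection, and it is finite and projective
over $S_K$. The map $E_C\to D^\dagger_{U,\Q}\otimes_{D_{U,\Q}}E_C$ is bijective.
\end{cor}

\begin{proof}
The case $q=1$ of Proposition \ref{estimate} shows that $\bar F_{m_1}$ spans
$E_C$ over $K$. So $E_C$ is finite. For $\beta\in\mathbb N^n$, the operator
$\partial^{[\beta]}=\partial_a^\beta/\beta!$ acts on $E$ through
\[\sum_{\beta'+\beta''=\beta}\frac{(\partial/\partial a)^{\beta'}}{\beta'!}\,
\frac{(-\pi x)^{\beta''}}{\beta''!}.\]
Hence $\partial^{[\beta]}\bar F_m\subset\bar F_{m+|\beta|}$, and $E_C$ is stable
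under the connection. A finite module with integrable connection in
characteristic $0$ is projective, as one checks on the completed local rings
(cf.\ \cite[8.8]{Katz}).

Fix $l$ and take $q=p^{l+1}$. The ring $D_U^{(l)}$ is spanned over $S$ by the
operators $c_\beta\partial^{[\beta]}$, where
$c_\beta=\prod_i\lfloor\beta_i/p^l\rfloor!$. The $\pi$-adic valuation of
$c_\beta$ is at least $\sum_i\lfloor\beta_i/q\rfloor\ge|\beta|/q-n$. So
Proposition \ref{estimate} gives
\[L:=D_U^{(l)}\bar F_{m_1}\subset\sum_\beta c_\beta\bar F_{m_1+|\beta|}
\subset\pi^{-n-m_1}\bar F_{m_q}.\]
Thus $L$ is finite over $S$, and therefore complete. By \ref{dagger},
$\hat D_U^{(l)}\otimes_{D_U^{(l)}}L=L$. Since $L_\Q=E_C$, it remains to invert
$p$ and pass to the limit over $l$.
\end{proof}

\section{Calculation on the rank}\label{rank}

\subsection{}
Let $\delta=\prod_j\det\rho_j\in P$. It is a character of $G$, so
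$\xi(\delta)=\chi(\xi)\delta$ for a linear form $\chi$ on $\hh$. A homomorphism
of algebraic groups with finite kernel is a finite morphism. Hence $K[G]$ is
finite over $P_K[1/\delta]$. Each finite subset of $R[G]$ lies in a finitely
generated $H$-stable submodule \cite[1.5]{Se}, so we can fix $C$ with
$K[G]=P_K[1/\delta]\,C$. Then $E$ is the increasing union of the modules
\[E_c:=E_{\delta^{-c}C}\qquad(c=0,1,2,\dots).\]
By Corollary \ref{convergent}, each $E_c$ is finite and projective over the
domain $S_K$.

Choose a point $A\in\V(\bar K)$ with integral coordinates whose reduction lies
in $U$. Put
\[y_i=\xi_i(f_A)+\chi(\xi_i)\in\bar K P_1\qquad(1\le i\le2d).\]
These are the contractions of $\dd f_A+\dd\delta/\delta$ with the $\xi_i$. Let
$I$ be the ideal which they generate in $\bar K[G]$. Since $\xi_1,\dots,\xi_d$ is
a frame on $G_{\bar K}$, we have $I=(y_1,\dots,y_d)$. Let $M_m\subset\bar K[G]$ be
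the $\bar K$-span of $P_mC$, and let $M=\bigcup_mM_m$.

\begin{prop}\label{critical}
The number $r=\dim\bar K[G]/I$ is finite, and $\operatorname{rank}E_c\le r$ for
all $c$.
\end{prop}

\begin{proof}
Consider the $\bar K[v,w]$-module
\[Q=M[v,w]\Big/\sum_{i=1}^{2d}\big(\xi_i(f_A)+v\,\chi(\xi_i)+w\,\xi_i\big)M[v,w].\]
Proposition \ref{null} with $q=1$, evaluated at $A$, gives
$M_m=M_{m-1}+\sum_i\xi_i(f_A)M_{m-1}$ for $m>m_1$. The operators
$v\chi(\xi_i)+w\xi_i$ preserve $M_{m-1}[v,w]$. Therefore $Q$ is generated by
$M_{m_1}$, and the dimension of its fiber $Q(v,w)$ is finite and upper
semicontinuous.

Let $z\in1+\pp$. Then $zA$ has the same reduction as $A$, so it defines a
homomorphism $S_K\to\bar K$. At this point we have
\[\delta^c\circ\nabla_\xi\circ\delta^{-c}=\xi-c\,\chi(\xi)-\pi z\,\xi(f_A).\]
Hence the fiber of $E_c$ at $zA$ is a quotient of
$Q\big(c/(\pi z),-1/(\pi z)\big)$. Fix $c_0$. The points
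$\big(c/(\pi z),-1/(\pi z)\big)$ with $c\ge c_0$ and $z\in1+\pp$ are Zariski dense
in the plane. At each of them the fiber of $Q$ has dimension at least
$\operatorname{rank}E_c\ge\operatorname{rank}E_{c_0}$. By semicontinuity,
\[\operatorname{rank}E_{c_0}\le\dim Q(1,0)=\dim\Big(M\Big/\sum_iy_iM\Big).\]

It remains to show that $\delta$ is invertible in
$P_{\bar K}/(y_1,\dots,y_{2d})$. Indeed, since $M[1/\delta]=\bar K[G]$, this gives
$M/\sum_iy_iM=\bar K[G]/I$. Let $B$ be a common zero of the $y_i$ in
$\Spec P_{\bar K}$. By Lemma \ref{orbits}, after a field extension we have
$B=g\,e(\tau)\,h$, where $\mu\ge0$ on $\Delta_\infty$ and $\tau$ is the face
$\mu=0$. The cocharacter $(g\mu g^{-1},1)$ of $H$ fixes $B$. Its derivative $\xi$
therefore satisfies $\xi(f_A)(B)=0$, and the equations $y_i(B)=0$ give
$\chi(\xi)=0$. Up to sign, $\chi(\xi)$ is the sum of the nonnegative integers
$\langle\lambda,\mu\rangle$ over all weights $\lambda$ of the $V_j$, counted with
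multiplicity. We are in characteristic $0$, so all weights lie in $\tau$. Thus
$e(\tau)$ is the identity and $\delta(B)\ne0$.
\end{proof}

\begin{lem}\label{count}
We have $\displaystyle r\le d!\INT$.
\end{lem}

\begin{proof}
By the preceding proof, there are $b_1,\dots,b_r\in M_{m_1}$ which lift a basis
of $\bar K[G]/I$. The $d$ functions $y_1,\dots,y_d$ have finitely many common
zeros on the smooth $d$-dimensional variety $G_{\bar K}$, so they form a regular
sequence at each zero. Hence $\bigoplus_sI^s/I^{s+1}$ is the polynomial ring over
$\bar K[G]/I$ in their classes. It follows that the products $y^\beta b_i$
$(\beta\in\mathbb N^d,\ 1\le i\le r)$ are linearly independent: in a relation,
look at the terms with least $|\beta|$. Counting those with $|\beta|\le m$, we get
\[r\binom{m+d}{d}\le\dim M_{m+m_1}.\]

Under right translation, $M_m$ is a subrepresentation of $\bar K[G]$. Its weights
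lie in $m\Delta_\infty+\Sigma$, where $\Sigma$ is the finite set of weights of
$C$. The irreducible representation of highest weight $\lambda$ occurs in
$\bar K[G]$ with multiplicity equal to its dimension. By Weyl's dimension
formula,
\[\dim M_m\le\sum_{\lambda\in(m\Delta_\infty+\Sigma)\cap\mathfrak C\cap\Lambda}\
\prod_{\alpha\in\Phi^+}\frac{(\lambda+\rho,\alpha)^2}{(\rho,\alpha)^2}.\]
We have $d=\dim T_K+2|\Phi^+|$. So the right side, divided by $m^d$, is a Riemann
sum up to $o(1)$, and it tends to the integral in the statement. Divide the
first inequality by $m^d$ and let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{critical}, the ranks of the $E_c$ are eventually constant.
The quotient $E_{c+1}/E_c$ is a finite module with integrable connection, hence
projective. For large $c$ it has rank $0$, so it vanishes. Thus $E=E_c$ for
large $c$. By Corollary \ref{convergent}, $E$ is finite and projective over
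$S_K$, of rank at most $r$, and
\[D^\dagger_{U,\Q}\otimes_W\Hyp=D^\dagger_{U,\Q}\otimes_{D_{U,\Q}}E
=E=S_K\otimes_{K[a]}\Hyp.\]
This holds for every affine open $U\subset\V_k^\gen$, compatibly with
restriction. By Proposition \ref{extension} we obtain
\begin{equation}\label{final}
\FF_\pi(u_+\OO_{G_k})\big|_{\V_k^\gen}\cong
\big(\OO_{\hat\V,\Q}\otimes_{K[a]}\Hyp\big)\big|_{\V_k^\gen}.
\end{equation}
This sheaf is coherent over $\OO_{\hat\V,\Q}$, and Lemma \ref{count} gives the
bound on its rank.

Finally we use Berthelot's criterion \cite[2.2.12]{C2}: a coherent
$\D^\dagger_{\hat\PP,\Q}({}^\dagger Z)$-module which is
$\OO_{\hat\PP,\Q}$-coherent outside $Z$ comes, by specialization, from an
isocrystal on $\PP_k-Z$ overconvergent along $Z$. It applies to
$({}^\dagger Z)\FF_\pi(u_+\OO_{G_k})$.
\end{proof}

\begin{rmk}
The isomorphism \eqref{final} identifies the isocrystal with the algebraic
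connection $\Hyp$ on the tube of $\V_k^\gen$. In particular, its rank equals the
generic rank of the hypergeometric module in characteristic $0$.
\end{rmk}

\appendix
\section{The compactification of Li and Liu}\label{app}

We check that the module in \cite[Theorem 0.11]{LL} is of the form treated
above. The standing hypothesis \cite[Assumption 0.3]{LL} provides a smooth
projective $H$-scheme $\tilde Y\supset G$ and a morphism $u:\tilde Y\to\PP$
extending $\iota$, denoted there by $\iota p$. It also provides an open subset
$\tilde Y_0$ with $H\tilde Y_0=\tilde Y$. This subset is the product of a smooth
unipotent group and a smooth toric scheme, and $\tilde Y_0-G$ is the preimage of
the toric boundary. The overconvergent poles in \cite{LL} are taken along
$u^{-1}(\infty\cup\{\delta=0\})$.

\begin{lem}
The complement $D=\tilde Y-G$ is a relative strict normal crossing divisor. As a
set it equals $u^{-1}(\infty\cup\{\delta=0\})$.
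\end{lem}

\begin{proof}
The components $D_i'$ of $\tilde Y_0-G$ form a relative strict normal crossing
divisor. Their closures $D_i$ are components of $D$. They are $H$-stable,
because $H$ is smooth with geometrically connected fibers. The action map
$H\times\tilde Y_0\to\tilde Y$ is smooth and surjective, and it pulls $D_i$ back
to $H\times D_i'$. So the $D_i$ cover $D$, and their intersections are smooth
over $R$ of the expected codimension.

Let $G'=u^{-1}(\prod_j\mathrm{GL}(V_j))$, an open subset of $\tilde Y$ containing
$G$. Since $G_K$ is finite over $\prod_j\mathrm{GL}(V_{j,K})$, it is closed in
$G'_K$. It is also dense, so $G_K=G'_K$. Then $G'\cap D$ is flat over $R$ with
empty generic fiber, and hence is empty.
\end{proof}

\begin{thebibliography}{FLWZ}

\bibitem[AS]{AS} A. Adolphson and S. Sperber, \emph{Exponential sums and Newton
polyhedra: cohomology and estimates}, Ann. of Math. \textbf{130} (1989),
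367--406.

\bibitem[AHH]{AHH} J. Alper, D. Halpern-Leistner and J. Heinloth,
\emph{Cartan--Iwahori--Matsumoto decompositions for reductive groups}, Pure
Appl. Math. Q. \textbf{17} (2021), 593--604.

\bibitem[B1]{B1} P. Berthelot, \emph{Cohomologie rigide et th\'eorie des
$\D$-modules}, in: $p$-adic analysis (Trento, 1989), Lecture Notes in Math.
1454, Springer, 1990, 80--124.

\bibitem[B2]{B2} P. Berthelot, \emph{$\D$-modules arithm\'etiques I.
Op\'erateurs diff\'erentiels de niveau fini}, Ann. Sci. \'Ecole Norm. Sup.
\textbf{29} (1996), 185--272.

\bibitem[Br]{Br} M. Brion, \emph{Groupe de Picard et nombres caract\'eristiques
des vari\'et\'es sph\'eriques}, Duke Math. J. \textbf{58} (1989), 397--424.

\bibitem[BT]{BT} F. Bruhat and J. Tits, \emph{Groupes r\'eductifs sur un corps
local I}, Publ. Math. IH\'ES \textbf{41} (1972), 5--251.

\bibitem[C1]{C1} D. Caro, \emph{$\D$-modules arithm\'etiques surcoh\'erents.
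Application aux fonctions $L$}, Ann. Inst. Fourier \textbf{54} (2004),
1943--1996.

\bibitem[C2]{C2} D. Caro, \emph{Fonctions $L$ associ\'ees aux $\D$-modules
arithm\'etiques. Cas des courbes}, Compos. Math. \textbf{142} (2006), 169--206.

\bibitem[FL]{FL} L. Fu and X. Li, \emph{Hypergeometric $\mathcal D$-modules and
exponential sums for reductive groups}, arXiv:2411.11215.

\bibitem[FLL]{FLL} L. Fu, X. Li and C. Liu, \emph{Arithmetic hypergeometric
$\mathcal D$-modules and exponential sums on reductive groups},
arXiv:2608.00470.

\bibitem[FLWZ]{FLWZ} L. Fu, P. Li, D. Wan and H. Zhang, \emph{$p$-adic GKZ
hypergeometric complex}, Math. Ann. \textbf{387} (2023), 1629--1689.

\bibitem[HTT]{HTT} R. Hotta, K. Takeuchi and T. Tanisaki, \emph{$D$-modules,
perverse sheaves, and representation theory}, Progr. Math. 236, Birkh\"auser,
2008.

\bibitem[H1]{H1} C. Huyghe, \emph{$\D^\dagger(\infty)$-affinit\'e des sch\'emas
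projectifs}, Ann. Inst. Fourier \textbf{48} (1998), 913--956.

\bibitem[H2]{H2} C. Noot-Huyghe, \emph{Transformation de Fourier des
$\D$-modules arithm\'etiques I}, in: Geometric aspects of Dwork theory,
de Gruyter, 2004, 857--907.

\bibitem[HS]{HS} C. Huyghe and T. Schmidt, \emph{Intermediate extensions and
crystalline distribution algebras}, arXiv:2005.05231.

\bibitem[Kap]{Kap} M. Kapranov, \emph{Hypergeometric functions on reductive
groups}, in: Integrable systems and algebraic geometry (Kobe/Kyoto, 1997), World
Scientific, 1998, 236--281.

\bibitem[Kat]{Katz} N. Katz, \emph{Nilpotent connections and the monodromy
theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES \textbf{39}
(1970), 175--232.

\bibitem[Kaz]{Kaz} B. Kazarnovskii, \emph{Newton polyhedra and the Bezout
formula for matrix-valued functions of finite-dimensional representations},
Funct. Anal. Appl. \textbf{21} (1987), 319--321.

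\bibitem[LL]{LL} X. Li and C. Liu, \emph{$p$-adic hypergeometric
$\D^\dagger(\infty)$-module and exponential sums on reductive groups},
arXiv:2512.11302.

\bibitem[LZ]{LZ} C. Liu and H. Zhang, \emph{A comparison theorem for $p$-adic
GKZ hypergeometric $\mathcal D$-modules and complexes}, arXiv:2610.12918.

\bibitem[MT]{MT} S.-J. Matsubara-Heo and S. Telen, \emph{Twisted cohomology and
likelihood ideals}, arXiv:2301.13579.

\bibitem[Sab]{Sab} C. Sabbah, \emph{On a twisted de Rham complex}, Tohoku Math.
J. \textbf{51} (1999), 125--140.

\bibitem[Se]{Se} J.-P. Serre, \emph{Groupes de Grothendieck des sch\'emas en
groupes r\'eductifs d\'eploy\'es}, Publ. Math. IH\'ES \textbf{34} (1968), 37--52.

\bibitem[St]{St} The Stacks project authors, \emph{The Stacks project},
\url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
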